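\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathbb S}
\newcommand{\bK}{\mathbb K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}
\newcommand{\sq}{\mathsf q}
\newcommand{\sh}{\mathsf s}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\PV}{PV}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

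\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of well-posedness for the Muskat problem]{A short proof of well-posedness for the $N$-dimensional gravity driven Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two fluids with arbitrary viscosities fill a porous medium $\R^{N+1}$, $N\geq2$, and move under gravity. Matioc and Prokert proved that this Muskat problem generates a smoothing semiflow on the Rayleigh--Taylor stable subset of $H^s(\R^N)$, for every $s>1+N/2$. We give a short proof of their theorem. The pressure is represented by a single layer potential whose density is the Rayleigh--Taylor function, which leaves one scalar equation containing one integral operator. The kernel of this operator lies in a commutative Banach algebra. Gelfand theory then gives smooth dependence on the interface, and an elementary compactness criterion gives both the solvability of the equation and its parabolicity.
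\end{abstract}

\maketitle

\section{Introduction}\label{Sec:1}

Let $N\geq2$. We consider two incompressible fluids in a homogeneous porous medium, which at time $t$ fill the regions
\[
\Omega^\pm(t):=\{(x,y)\in\R^N\times\R\,:\,y\gtrless f(t,x)\}
\]
above and below the graph $\Gamma(t)$ of $f(t,\cdot)$. Write $n:=(-\nabla f,1)$ for the upward normal, which we do not normalize, and $[u]:=u^+-u^-$ for the jump of $u$ across $\Gamma(t)$. Without surface tension, the velocities $v^\pm$, the pressures $p^\pm$, and $f$ solve the Muskat problem
\begin{subequations}\label{Muskat}
\begin{equation}\label{fixed}
\left.
\arraycolsep=1.4pt
\begin{array}{rcll}
v^\pm+\dfrac{k}{\mu^\pm}\nabla(p^\pm+g\rho^\pm y)&=&0&\quad\text{in $\Omega^\pm(t)$,}\\[1.5ex]
\dv v^\pm&=&0&\quad\text{in $\Omega^\pm(t)$,}\\[0.5ex]
[p]=0,\qquad n\cdot[v]&=&0&\quad\text{on $\Gamma(t)$,}\\[0.5ex]
(v^\pm,\,p^\pm+g\rho^\pm y)&\to&0&\quad\text{as $|(x,y)|\to\infty$,}
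\end{array}\right\}
\end{equation}
\begin{equation}\label{kin}
\p_tf=n\cdot v^\pm\quad\text{on $\Gamma(t)$},\qquad f(0,\cdot)=f_0.
\end{equation}
\end{subequations}
The viscosities $\mu^\pm$, the densities $\rho^\pm$, the permeability $k$, and the gravitational acceleration $g$ are positive constants. Scaling singles out the Sobolev exponent $s_c:=1+N/2$, and throughout the paper we fix
\[
s>s_c.
\]

\subsection*{Summary of known results}
The evolution of $f$ depends on the constants only through
\[
\Lambda:=\frac{2kg(\rho^--\rho^+)}{\mu^++\mu^-}\qquad\text{and}\qquad a_\mu:=\frac{\mu^+-\mu^-}{\mu^++\mu^-}\in(-1,1).
\]
We assume $\Lambda>0$, so that the heavier fluid lies below. The local theory also requires the Rayleigh--Taylor condition
\begin{equation}\label{RT}
n\cdot[\nabla p]>0\qquad\text{on $\Gamma$}.
\end{equation}

For $a_\mu\neq0$ and large data, local well-posedness was obtained by energy methods in \cite{CCG11,CCG13}, and for $N=1$ by semigroup methods in \cite{M18,AM22}. The latter approach has recently reached critical Besov spaces \cite{AMW26}. For $N\leq 2$ and data of limited size in the Wiener space, global solutions are constructed in \cite{GGPS19}. Nguyen and Pausader \cite{NP20} used paradifferential calculus to prove existence and uniqueness in $H^s(\R^N)$ for all $N$ and all $s>s_c$.

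The semiflow and smoothing statement in Theorem~\ref{MT} below is due to Matioc and Prokert \cite{MP26}, and theirs is the work closest to this paper. They start from a double layer potential. Their proof uses the $L_2$-theory of singular integrals on Lipschitz graphs, multilinear interpolation, a Rellich identity, several inductions on the Sobolev exponent, and a localization of the linearized operator by partitions of unity. The proof given here needs none of these.

\subsection*{Structure of the paper and main result}
For $f\in H^s(\R^N)$ and $\sigma\in\R\oplus H^{s-1}(\R^N)$ let
\begin{equation}\label{defK}
\bK(f)[\sigma](x):=\frac1{|\s^N|}\PV\int_{\R^N}\frac{\xi\cdot\nabla f(x)-f(x)+f(x-\xi)}{\big(|\xi|^2+(f(x)-f(x-\xi))^2\big)^{(N+1)/2}}\,\sigma(x-\xi)\rd\xi,
\end{equation}
where $\PV$ is the limit of the integrals over $\{\e<|\xi|<1/\e\}$. This is the adjoint of the double layer potential. We show in Section~\ref{Sec:2} that \eqref{Muskat} is equivalent to the single equation
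\begin{equation}\label{implicit}
\p_tf=\bK(f)[\Lambda-2a_\mu\p_tf],\qquad f(0)=f_0,
\end{equation}
and that this equation can be solved for the time derivative, $\p_tf=\Lambda\wt\Phi(f)$. The density $\Lambda-2a_\mu\p_tf$ in \eqref{implicit} is a positive multiple of $n\cdot[\nabla p]$. Hence \eqref{RT} holds exactly when $f$ belongs to
\[
\cO:=\{f\in H^s(\R^N)\,:\,2a_\mu\wt\Phi(f)<1\}.
\]
Since $\Lambda\wt\Phi(f)$ equals $n\cdot v^\pm$, the map $\wt\Phi$ and the set $\cO$ are those of \cite{MP26}.

\begin{thm}\label{MT}
Let $N\geq2$, $s>s_c$, and $\Lambda>0$. The set $\cO$ is open in $H^s(\R^N)$, and the following hold for every $f_0\in\cO$.
\begin{itemize}
\item[(i)] {\bf (Well-posedness)} There is exactly one maximal solution $(f,v^\pm,p^\pm)$ of \eqref{Muskat}, defined on an interval $[0,T^+)$ with $T^+=T^+(f_0)\in(0,\infty]$, for which
\[
f=f(\cdot;f_0)\in{\rm C}([0,T^+),\cO)\cap{\rm C}^1([0,T^+),H^{s-1}(\R^N))
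\]
and, at each time $t\in[0,T^+)$,
\begin{equation}\label{class}
v^\pm\in{\rm C}(\ov{\Omega^\pm})\cap{\rm C}^1(\Omega^\pm),\qquad p^\pm\in{\rm C}^1(\ov{\Omega^\pm})\cap{\rm C}^2(\Omega^\pm).
\end{equation}
The map $(t,f_0)\mapsto f(t;f_0)$ is a semiflow on $\cO$.
\item[(ii)] {\bf (Parabolic smoothing)} The function $(t,x)\mapsto f(t;f_0)(x)$ is of class ${\rm C}^\infty$ on $(0,T^+)\times\R^N$.
\end{itemize}
\end{thm}

The proof rests on three observations.

The first is the formulation \eqref{implicit}. Single layer potentials are a classical tool for transmission problems, see e.g.~\cite{EFV92}. For $a_\mu=0$, \eqref{implicit} is a familiar form of the Muskat equation, see e.g.~\cite{Ca20}, and the relation between \eqref{RT} and the normal velocity is also known \cite{NP20,MP26}. The advantage of \eqref{implicit} is that only one operator occurs, and that \eqref{RT} says that its argument is positive. The potential theory required fits in Appendix~\ref{Sec:A}.

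The second concerns the mapping properties of $\bK$, proved in Section~\ref{Sec:3}. In polar coordinates, as in the method of rotations \cite{CZ56}, a product of difference quotients gives a multilinear operator with bounded Fourier symbol. This fact is used in \cite{CCGRS16,GGPS19}, where the kernel is expanded in a Taylor series and the data must therefore be small enough. We place the difference quotient of $f$ in a commutative Banach algebra and show that its spectrum is real. As in the Wiener--L\'evy theorem, the holomorphic functional calculus then handles data of any size.

The third is that a kernel in this algebra which vanishes on the diagonal defines a compact operator. So $\bK(f)$ is compact, and \eqref{implicit} is solved by the Fredholm alternative, as is classical on bounded domains (cf.~\cite{FJR78}). For the same reason, the linearization differs by a compact operator from an explicit one, whose parabolicity follows in Section~\ref{Sec:4} from the Lax--Milgram lemma.

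The last step, from parabolicity to Theorem~\ref{MT}, is the same as in \cite{MP26}: it combines Lunardi's theory \cite{L95} with Angenent's parameter trick \cite{An90}. The abstract result is stated as Theorem~\ref{T:L}. Apart from it, we use only textbook facts.

\subsection*{Notation and preliminaries}
We abbreviate $H^\vartheta:=H^\vartheta(\R^N)$ and $L_2:=L_2(\R^N)$. These spaces are real, and we complexify them without comment when needed. Functions on $\Gamma$ are regarded as functions of $x$. The Fourier transform is normalized by $\beta(x)=\int e^{ix\cdot\eta}\wh\beta(\eta)\rd\eta$, and $\chi(D)$ is the Fourier multiplier with symbol $\chi$. We set
\[
\jb\eta:=(1+|\eta|^2)^{1/2},\qquad J:=\jb D,\qquad |m|_\vartheta:=\|\jb\cdot^\vartheta m\|_2,\qquad\|\beta\|_{H^\vartheta}:=|\wh\beta|_\vartheta.
\]
Since $s-1>N/2$ and $\jb\eta^\vartheta\leq C(\jb{\eta-\zeta}^\vartheta+\jb\zeta^\vartheta)$, the inequalities of Cauchy--Schwarz and Young give
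\begin{equation}\label{conv}
\|m\|_1\leq C|m|_{s-1},\qquad|m*m'|_\vartheta\leq C|m|_{s-1}|m'|_\vartheta\quad\text{for $\vartheta\in\{0,s-1\}$}.
\end{equation}
Let $X:=\R\oplus H^{s-1}$. Each $\sigma\in X$ is bounded and uniformly H\"older continuous, and it tends to a constant $\sigma_\infty$ at infinity. By \eqref{conv}, multiplication by $\sigma$ has norm at most $C\|\sigma\|_X$ on $L_2$ and on $H^{s-1}$. Finally, ${\rm d}\theta$ is the surface measure on $\s^{N-1}$, and
\[
c_N:=\frac{\pi}{2|\s^N|},\qquad F(z):=(1+z^2)^{-(N+1)/2}.
\]
The function $F$ is holomorphic in the strip $\{|\im z|<1\}$.

\section{Unique solvability for the fixed-time problem}\label{Sec:2}

In this section $f\in H^s$ is fixed. We use Theorem~\ref{T:K} and Proposition~\ref{P:A}, whose proofs do not depend on this section.

\begin{prop}\label{P:1}\
\begin{itemize}
\item[(i)] {\bf (The integral equation)} The operator $1+2a_\mu\bK(f)$ is an isomorphism of $H^{s-1}$. The functions
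\begin{equation}\label{defPhi}
\wt\Phi(f):=(1+2a_\mu\bK(f))^{-1}\bK(f)[1]\in H^{s-1},\qquad\sigma(f):=1-2a_\mu\wt\Phi(f)\in X
\end{equation}
satisfy $\wt\Phi(f)=\bK(f)[\sigma(f)]$.
\item[(ii)] {\bf (Velocity and pressure)} Problem \eqref{fixed} has exactly one solution in the class \eqref{class}. On $\Gamma$ it satisfies
\[
n\cdot v^\pm=\Lambda\wt\Phi(f),\qquad n\cdot[\nabla p]=g(\rho^--\rho^+)\sigma(f).
\]
\end{itemize}
\end{prop}

We prepare the proof with two lemmas. The substitution
\begin{equation}\label{subst}
u^\pm=\frac{p^\pm+g\rho^\pm y}{g(\rho^--\rho^+)},\qquad v^\pm=-\frac{\Lambda}{1\pm a_\mu}\nabla u^\pm
\end{equation}
turns \eqref{fixed} into the case $c=1$ of the problem
\begin{equation}\label{trans}
\left.
\arraycolsep=1.4pt
\begin{array}{rcll}
\Delta u^\pm&=&0&\quad\text{in $\Omega^\pm$,}\\[0.5ex]
[u]=-cf,\qquad n\cdot[\mu^{-1}\nabla u]&=&0&\quad\text{on $\Gamma$,}\\[0.5ex]
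(u^\pm,\nabla u^\pm)&\to&0&\quad\text{as $|(x,y)|\to\infty$,}
\end{array}\right\}
\end{equation}
for $u^\pm\in{\rm C}^1(\ov{\Omega^\pm})\cap{\rm C}^2(\Omega^\pm)$. Note that $\mu^\pm$ is proportional to $1\pm a_\mu$.

\begin{lemma}\label{L:uniq}
For each $c\in\R$, problem \eqref{trans} has at most one solution.
\end{lemma}
\begin{proof}
The difference $u$ of two solutions is continuous across $\Gamma$, hence locally Lipschitz in $\R^{N+1}$. By Green's formula in $\Omega^\pm$, it is a weak solution of $\dv(\mu^{-1}\nabla u)=0$ in $\R^{N+1}$. By the weak maximum principle \cite[Theorem 8.1]{GT}, the maximum of $|u|$ over a closed ball is attained on its boundary. As $u$ tends to zero at infinity, $u=0$.
\end{proof}

\begin{lemma}\label{L:ex}
Let $c\in\R$, and let $\sigma\in X$ satisfy $\sigma+2a_\mu\bK(f)[\sigma]=c$. Then \eqref{trans} has a solution, and on $\Gamma$
\begin{equation}\label{flux}
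n\cdot\nabla u^\pm=-(1\pm a_\mu)\bK(f)[\sigma],\qquad n\cdot[\nabla u]=\sigma-c.
\end{equation}
\end{lemma}
\begin{proof}
We have $\sigma=c+\beta$ with $\beta=-2a_\mu\bK(f)[\sigma]\in H^{s-1}$. Let $W$ be the field which Proposition~\ref{P:A} associates with $\sigma$. It is the gradient of a harmonic function $u^\pm$ in each of the simply connected domains $\Omega^\pm$, and it tends to zero at infinity. Part (ii) of that proposition gives \eqref{flux}, and thus $n\cdot[\mu^{-1}\nabla u]=0$. It remains to normalize $u^\pm$ and to compute $[u]$.

By Theorem~\ref{T:K}~(iii) and the Cauchy--Schwarz inequality,
\[
\int_{\R^N}e^{-|y||\eta|}|\wh\beta(\eta)|\rd\eta\leq C\big(|y|^{-N}+|y|^{-1-N/2}\big).
\]
Since $N\geq2$ and $W$ is bounded, Proposition~\ref{P:A}~(iii) yields $|W_{N+1}(x,y)|\leq C(1+|y|)^{-2}$. So $u^\pm(x,y)$ has a limit as $y\to\pm\infty$. This limit does not depend on $x$, because $W\to0$, and we may take it to be zero. Then
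\[
u^\pm(x,f(x)+\tau)=-\int_\tau^{\pm\infty}W_{N+1}(x,f(x)+\tau')\rd\tau',\qquad\pm\tau>0.
\]
By dominated convergence, $u^\pm$ extends continuously to $\ov{\Omega^\pm}$ and tends to zero at infinity. Differentiating along $\Gamma$ and using Proposition~\ref{P:A}~(ii), we get
\[
\p_j[u]=[W]\cdot(e_j,\p_jf)=-c\,\p_jf,\qquad1\leq j\leq N.
\]
Hence $[u]+cf$ is constant. It tends to zero at infinity, so it vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:1}]
Suppose that $\sigma\in H^{s-1}$ and $\sigma+2a_\mu\bK(f)[\sigma]=0$. The solution given by Lemma~\ref{L:ex} with $c=0$ vanishes by Lemma~\ref{L:uniq}, so $\sigma=0$ by \eqref{flux}. As $\bK(f)$ is compact by Theorem~\ref{T:K}~(ii), the Fredholm alternative shows that $1+2a_\mu\bK(f)$ is invertible. The identity $\wt\Phi(f)=\bK(f)[\sigma(f)]$ is a rearrangement of \eqref{defPhi}. This proves (i).

By (i), $\sigma(f)+2a_\mu\bK(f)[\sigma(f)]=1$. Claim (ii) now follows from the two lemmas with $c=1$ and from \eqref{subst}.
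\end{proof}

\section{Mapping properties of the adjoint double layer potential}\label{Sec:3}

This section is devoted to the following result.

\begin{thm}\label{T:K}
Let $f\in H^s$ and $\sigma\in X$.
\begin{itemize}
\item[(i)] The principal value \eqref{defK} exists, and $\bK\in{\rm C}^\infty(H^s,\cL(X,H^{s-1}))$.
\item[(ii)] The operator $\bK(f):X\to H^{s-1}$ is compact.
\item[(iii)] The Fourier transform of $\bK(f)[\sigma]$ is bounded a.e.\ by $C(1+|\eta||\wh f(\eta)|)$, with $C=C(f,\sigma)$.
\item[(iv)] The functions $w_\theta:=\sigma F(\theta\cdot\nabla f)$ belong to $X$ and depend continuously on $\theta\in\s^{N-1}$. There are a real vector field $V\in(H^{s-1})^N$ and a compact operator $T:H^s\to H^{s-1}$ such that
\begin{equation}\label{derK}
\p\bK(f)[h][\sigma]=V\cdot\nabla h-c_N\int_{\s^{N-1}}w_\theta\,|\theta\cdot D|h\rd\theta+Th,\qquad h\in H^s.
\end{equation}
\end{itemize}
\end{thm}

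We prove it at the end of the section, after writing \eqref{defK} in polar coordinates $\xi=r\theta$.

\subsection*{A Banach algebra of kernels}
Let $\cB$ be the space of continuous functions $b:\R\times\s^{N-1}\to\C$ of the form
\[
b(r,\theta)=\int_\R e^{-ir\tau}\rd\nu_\theta(\tau)\qquad\text{with}\qquad\|b\|_\cB:=\sup_\theta\|\nu_\theta\|<\infty,
\]
where the $\nu_\theta$ are complex measures and $\|\nu_\theta\|$ is the total variation. It is a Banach algebra under pointwise multiplication, it contains ${\rm C}(\s^{N-1})$, and $\|b\|_\infty\leq\|b\|_\cB$.

We call $(b_\eta)\subset\cB$ a \emph{measurable family} if $b_\eta(r,\theta)$ is a Borel function of $(\eta,r,\theta)$. For such a family $\eta\mapsto\|b_\eta\|_\cB$ is measurable, and the pointwise integral satisfies
\begin{equation}\label{mink}
\Big\|\int b_\eta\rd\eta\Big\|_\cB\leq\int\|b_\eta\|_\cB\rd\eta
\end{equation}
whenever the right side is finite. Indeed, by the Riesz representation theorem, a bounded continuous $b$ belongs to $\cB$ exactly when the supremum of $|\int b(r,\theta)\wh\psi(r)\rd r|$ over all $\theta$ and all Schwartz functions $\psi$ with $\|\psi\|_\infty\leq1$ is finite. This supremum equals $\|b\|_\cB$, and countably many pairs $(\theta,\psi)$ suffice to compute it.

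Two elements of $\cB$ will be used repeatedly. For $\zeta\in\R^N$ let
\[
\sh_\zeta:=e^{-ir\theta\cdot\zeta},\qquad\sq_\zeta:=\frac{1-\sh_\zeta}r=i(\theta\cdot\zeta)\int_0^1\sh_{t\zeta}\rd t,
\]
so that $\|\sh_\zeta\|_\cB=1$ and $\|\sq_\zeta\|_\cB\leq|\zeta|$.

The integrals $\int_{\e<|r|<1/\e}e^{-ir\tau}\rd r/r$ are bounded uniformly in $\e$ and $\tau$, and they converge to $-i\pi\sgn\tau$ as $\e\to0$. For $b\in\cB$ the limits
\begin{align}
\gamma_b(\theta,u)&:=\lim_{\e\to0}\frac i\pi\int_{\e<|r|<1/\e}b(r,\theta)e^{-iru}\frac{{\rm d}r}r=\int_\R\sgn(\tau+u)\rd\nu_\theta(\tau),\label{gamma}\\
\ell(b)&:=\lim_{\e\to0}\frac1{2|\s^N|}\int_{\s^{N-1}}\int_{\e<|r|<1/\e}b(r,\theta)\frac{{\rm d}r}r\rd\theta\notag
\end{align}
therefore exist, and the truncated integrals are bounded by $C\|b\|_\cB$. By Fubini's theorem and dominated convergence, the bounded functional $\ell$ commutes with the integrals in \eqref{mink}, and
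\begin{equation}\label{ell}
\begin{aligned}
\ell(b\,\sh_\zeta)&=-ic_N\int_{\s^{N-1}}\gamma_b(\theta,\theta\cdot\zeta)\rd\theta,\\
\ell(b\,\sq_\zeta)&=c_N\int_0^1\int_{\s^{N-1}}(\theta\cdot\zeta)\,\gamma_b(\theta,t\,\theta\cdot\zeta)\rd\theta\rd t.
\end{aligned}
\end{equation}

Next we add the variable $x$. Let $\cK_0$ be the space of functions
\[
\kappa(x,r,\theta)=\int_{\R^N}e^{ix\cdot\eta}\,\wh\kappa_\eta(r,\theta)\rd\eta,
\]
where $(\wh\kappa_\eta)\subset\cB$ is a measurable family such that
\[
\|\kappa\|:=|m_\kappa|_{s-1}<\infty,\qquad m_\kappa(\eta):=\|\wh\kappa_\eta\|_\cB.
\]
The function $\kappa$ determines $\wh\kappa_\eta$ for a.e.\ $\eta$, and it tends to zero as $|x|\to\infty$. Absolutely convergent series converge in $\cK_0$, by the same argument as in $L_2$, so $\cK_0$ is complete. The product $\kappa\kappa'$ corresponds to the family $\int\wh\kappa_{\eta-\zeta}\wh{\kappa'}_\zeta\rd\zeta$, whence
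\begin{equation}\label{prod}
m_{\kappa\kappa'}\leq m_\kappa*m_{\kappa'}
\end{equation}
by \eqref{mink}. In view of \eqref{conv},
\[
\cK:={\rm C}(\s^{N-1})\oplus\cK_0
\]
is, for an equivalent norm, a commutative Banach algebra with unit. The component of $\kappa\in\cK$ in ${\rm C}(\s^{N-1})$ is its limit as $|x|\to\infty$.

For $\kappa\in\cK$ put $\Pi[\kappa](x):=\ell(\kappa(x,\cdot,\cdot))$. The map $\Pi$ vanishes on ${\rm C}(\s^{N-1})$, because $1/r$ is odd, and
\begin{equation}\label{Pi}
\wh{\Pi[\kappa]}(\eta)=\ell(\wh\kappa_\eta),\qquad\big|\wh{\Pi[\kappa]}\big|\leq Cm_\kappa\qquad\text{for $\kappa\in\cK_0$}.
\end{equation}
Thus $\Pi\in\cL(\cK,H^{s-1})$.

Finally, for $\sigma\in X$ and $h\in H^s$ define
\[
\sS\sigma:=\sigma(x-r\theta),\qquad\sQ h:=\frac{h(x)-h(x-r\theta)}r,\qquad\sR h:=\theta\cdot\nabla h(x)-\sQ h,
\]
with $\sQ h=\theta\cdot\nabla h(x)$ at $r=0$. For $\beta\in H^{s-1}$, the families corresponding to $\sS\beta$, $\sQ h$, and $\sR h$ are $\wh\beta(\eta)\sh_\eta$, $\wh h(\eta)\sq_\eta$, and $\wh h(\eta)(i\theta\cdot\eta-\sq_\eta)$. Hence $\sS\in\cL(X,\cK)$ and $\sQ,\sR\in\cL(H^s,\cK_0)$.

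\subsection*{Functions of the difference quotient}
The next lemma takes care of the nonlinearity.

\begin{lemma}\label{L:W}
For real $f\in H^s$, the spectrum of $\sQ f$ in $\cK$ is real. The map $f\mapsto F(\sQ f)$ is smooth from $H^s$ to $\cK$, with derivative $h\mapsto F'(\sQ f)\sQ h$, and $F'(\sQ f)\in\cK$.
\end{lemma}
\begin{proof}
Let first $f$ be smooth with compact support, let $z\in\C\setminus\R$, and set
\[
\kappa:=(z-\sQ f)^{-1}-z^{-1}.
\]
The function $\sQ f$ and each of its derivatives in $(x,r)$ is bounded by $C(1+|r|)^{-1}$, uniformly in $x$ and $\theta$. For $|r|\leq1$ this follows from $\sQ f=\int_0^1\theta\cdot\nabla f(x-tr\theta)\rd t$, and for $|r|\geq1$ from the definition. By the chain rule, $\kappa$ obeys the same bounds. Moreover, $\kappa$ and its derivatives vanish unless $x\in\supp f\cup(r\theta+\supp f)$, and this set has measure at most $2|\supp f|$. The Fourier transform of $\kappa$ in $x$ therefore satisfies
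\[
|\wh\kappa_\eta(r,\theta)|+|\p_r\wh\kappa_\eta(r,\theta)|\leq C_j\jb\eta^{-j}(1+|r|)^{-1}\qquad\text{for every $j$}.
\]
The Cauchy--Schwarz inequality gives $\|b\|_\cB\leq C\sup_\theta\|b(\cdot,\theta)\|_{H^1(\R)}$, so $\kappa\in\cK_0$. Thus $z-\sQ f$ is invertible in $\cK$, and the spectrum of $\sQ f$ is real.

The spectrum of an element of $\cK$ is the set of values which the characters of $\cK$ take on it, and characters are continuous \cite[Chapters 10 and 11]{Ru}. We have shown that, for each character $\omega$, the continuous functional $f\mapsto\omega(\sQ f)$ is real on a dense subspace of $H^s$. It is then real on all of $H^s$, which proves the first claim.

On the open set of those $\kappa\in\cK$ whose spectrum lies in $\{|\im z|<1\}$, the formula
\[
F(\kappa)=\frac1{2\pi i}\oint F(z)(z-\kappa)^{-1}\rd z
\]
defines a holomorphic map into $\cK$. As $\cK$ is commutative, its derivative is multiplication by $F'(\kappa)\in\cK$. Point evaluations are characters, so $F(\kappa)$ and $F'(\kappa)$ agree with the pointwise compositions. The remaining claims follow since $\sQ$ is linear and bounded.
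\end{proof}

\subsection*{Compactness}
All compact operators in this paper come from the following criterion.

\begin{lemma}\label{L:C}
Let $\varphi$ be a Borel function on $\R^N\times\R^N$ with $|\varphi(\eta,\zeta)|\leq m(\eta)$, where $|m|_{s-1}<\infty$. Suppose that $\varphi(\eta,\zeta)\to0$ as $|\zeta|\to\infty$, for a.e.\ $\eta$. Then
\[
\wh{T_\varphi\beta}(\eta):=\int_{\R^N}\varphi(\eta-\zeta,\zeta)\wh\beta(\zeta)\rd\zeta
\]
defines a compact operator on $H^\vartheta$ for $\vartheta\in\{0,s-1\}$.
\end{lemma}
\begin{proof}
Split the integral at $|\zeta|=R$. The part with $|\zeta|\leq R$ is a Hilbert--Schmidt operator, because $\jb\eta\leq C\jb{\eta-\zeta}\jb\zeta$ gives
\[
\int_{|\zeta|\leq R}\int_{\R^N}\jb\eta^{2\vartheta}\jb\zeta^{-2\vartheta}m(\eta-\zeta)^2\rd\eta\rd\zeta\leq CR^N|m|_\vartheta^2.
\]
By \eqref{conv}, the other part has norm at most $C|m_R|_{s-1}$, where $m_R(\eta)$ is the essential supremum of $|\varphi(\eta,\cdot)|$ on $\{|\zeta|>R\}$. This tends to zero as $R\to\infty$, by dominated convergence.
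\end{proof}

\begin{lemma}\label{L:freeze}
If $\kappa\in\cK$ vanishes at $r=0$, then the operators
\[
[\beta\mapsto\Pi[\kappa\,\sS\beta]]:H^{s-1}\to H^{s-1}\qquad\text{and}\qquad[h\mapsto\Pi[\kappa\,\sQ h]]:H^s\to H^{s-1}
\]
are compact.
\end{lemma}
\begin{proof}
The assumption implies that $\kappa\in\cK_0$ and that $\wh\kappa_\eta(0,\cdot)=0$ for a.e.\ $\eta$. By \eqref{Pi}, the two operators are $T_{\varphi_1}$ and $T_{\varphi_2}J$, where
\[
\varphi_1(\eta,\zeta):=\ell(\wh\kappa_\eta\sh_\zeta),\qquad\varphi_2(\eta,\zeta):=\jb\zeta^{-1}\ell(\wh\kappa_\eta\sq_\zeta).
\]
Both functions are bounded by $Cm_\kappa(\eta)$. Fix $\eta$ such that $b:=\wh\kappa_\eta$ vanishes at $r=0$. By \eqref{gamma}, $\gamma_b$ is bounded and
\[
\gamma_b(\theta,u)\to\pm\nu_\theta(\R)=\pm b(0,\theta)=0\qquad\text{as $u\to\pm\infty$}.
\]
Any sequence with $|\zeta_j|\to\infty$ has a subsequence along which $\zeta_j/|\zeta_j|$ converges. Along this subsequence, $|\theta\cdot\zeta_j|\to\infty$ for a.e.\ $\theta$. Dominated convergence in \eqref{ell} thus shows that $\varphi_1(\eta,\zeta)$ and $\varphi_2(\eta,\zeta)$ tend to zero as $|\zeta|\to\infty$. Lemma~\ref{L:C} applies.
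\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:K}]
In polar coordinates, the integrand of \eqref{defK} times ${\rm d}\xi$ equals $\sR f\,F(\sQ f)\,\sS\sigma\,r^{-1}\rd r\rd\theta$. This expression is invariant under $(r,\theta)\mapsto(-r,-\theta)$, so
\begin{equation}\label{polar}
\bK(f)[\sigma]=\Pi[\sR f\,F(\sQ f)\,\sS\sigma].
\end{equation}
Claim (i) now follows from Lemma~\ref{L:W}. Claim (ii) follows from Lemma~\ref{L:freeze}, since $\sR f$ vanishes at $r=0$ and $H^{s-1}$ has codimension one in $X$.

Set $w:=F(\sQ f)\,\sS\sigma$. Then $w=\sigma_\infty+\kappa$ with $\kappa\in\cK_0$. By \eqref{prod} and \eqref{Pi}, the Fourier transform of \eqref{polar} is bounded by $C(m_{\sR f}+m_{\sR f}*m_\kappa)$. Here $m_{\sR f}(\eta)\leq2|\eta||\wh f(\eta)|$, and the convolution of two $L_2$-functions is bounded. This proves (iii).

Let $w^0(x,r,\theta):=w(x,0,\theta)=w_\theta(x)$. The map $b\mapsto b(0,\cdot)$ is a contraction on $\cB$, so $w^0\in\cK$. The function $w_\theta-\sigma_\infty$ has Fourier transform $\wh\kappa_\eta(0,\theta)$, which is continuous in $\theta$ and bounded by $m_\kappa(\eta)$. Hence $\theta\mapsto w_\theta\in X$ is continuous. Differentiating \eqref{polar}, we obtain
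\begin{align*}
\p\bK(f)[h][\sigma]&=\Pi[(\theta\cdot\nabla h-\sQ h)w]+\Pi[\sR f\,F'(\sQ f)\,\sS\sigma\,\sQ h]\\
&=\Pi[\theta w]\cdot\nabla h-\Pi[w^0\sQ h]+\Pi\big[\big(w^0-w+\sR f\,F'(\sQ f)\,\sS\sigma\big)\sQ h\big].
\end{align*}
Put $V:=\Pi[\theta w]$. The last term is compact in $h$ by Lemma~\ref{L:freeze}. For the middle term, fix $x$ and apply \eqref{ell} to $b(r,\theta):=w_\theta(x)$, for which $\gamma_b(\theta,u)=w_\theta(x)\sgn u$. This gives
\[
\Pi[w^0\sQ h](x)=\int_{\R^N}e^{ix\cdot\zeta}\,\wh h(\zeta)\,\ell(b\,\sq_\zeta)\rd\zeta=c_N\int_{\s^{N-1}}w_\theta(x)\,(|\theta\cdot D|h)(x)\rd\theta,
\]
and (iv) is proved.
\end{proof}

\section{The evolution equation for $f$}\label{Sec:4}

\subsection*{Reformulation of the Muskat problem}
By Proposition~\ref{P:1}, a triple $(f,v^\pm,p^\pm)$ with the regularity in Theorem~\ref{MT} solves \eqref{Muskat} if and only if $(v^\pm,p^\pm)$ is at each time the pair given by that proposition and
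\begin{equation}\label{EE}
\frac{{\rm d}f}{{\rm d}t}=\Lambda\wt\Phi(f),\qquad f(0)=f_0.
\end{equation}
The same proposition shows that \eqref{EE} is equivalent to \eqref{implicit}, and that \eqref{RT} is equivalent to $\sigma(f)>0$, that is, to $f\in\cO$.

Inversion of operators is a smooth map, so \eqref{defPhi} and Theorem~\ref{T:K}~(i) give
\begin{equation}\label{smooth}
\wt\Phi\in{\rm C}^\infty(H^s,H^{s-1}).
\end{equation}
For $f\in\cO$, the function $\sigma(f)$ is continuous and positive and tends to $1$ at infinity. Hence $\inf\sigma(f)>0$, and $\cO$ is open by \eqref{smooth}.

\subsection*{Parabolicity on $\cO$}
The constant drift in the next theorem is included for the proof of smoothing.

\begin{thm}\label{T:GP}
Let $f\in\cO$, $\lambda_1>0$, and $\lambda_2\in\R^N$. Then
\[
A:=\lambda_1\p\wt\Phi(f)+\lambda_2\cdot\nabla,
\]
with domain $H^s$, generates a strongly continuous analytic semigroup on $H^{s-1}$.
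\end{thm}

We write $B\equiv B'$ if $B-B'$ is a compact operator on $L_2$. The proof uses the following commutator lemma, which is of a kind going back to Cordes \cite{Co75}.

\begin{lemma}\label{L:comm}
Let $b\in X$, and let $\chi(\zeta)=\psi(\zeta/\jb\zeta)$ with $\psi$ continuous on the closed unit ball. Then
\[
J^{s-1}bJ^{1-s}\equiv b\qquad\text{and}\qquad\chi(D)b\equiv b\chi(D).
\]
\end{lemma}
\begin{proof}
The two differences vanish for constant $b$, and their norms on $L_2$ are at most $C\|b\|_X$. By density we may assume that $b$ is a Schwartz function. The differences are then the operators $T_\varphi$ with
\[
\varphi=\wh b(\eta)\big(\jb{\zeta+\eta}^{s-1}\jb\zeta^{1-s}-1\big)\qquad\text{and}\qquad\varphi=\wh b(\eta)\big(\chi(\zeta+\eta)-\chi(\zeta)\big).
\]
Both functions are bounded by $C\jb\eta^{s-1}|\wh b(\eta)|$ and tend to zero as $|\zeta|\to\infty$. Lemma~\ref{L:C} applies.
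\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:GP}]
We may assume $\lambda_1=1$. Differentiating the identity $\wt\Phi(f)=\bK(f)[1-2a_\mu\wt\Phi(f)]$ gives
\[
\p\wt\Phi(f)[h]=\p\bK(f)[h][\sigma(f)]-2a_\mu\bK(f)\big[\p\wt\Phi(f)[h]\big].
\]
The last term is compact from $H^s$ to $H^{s-1}$ by Theorem~\ref{T:K}~(ii). Hence $A$ has the form \eqref{derK}, with $\sigma=\sigma(f)$, with $U:=V+\lambda_2\in X^N$ in place of $V$, and with another compact operator $T$.

Let $B:=-J^{s-1}AJ^{-s}\in\cL(L_2)$, $Z_j:=\p_jJ^{-1}$, and $\chi_\theta(\zeta):=(|\theta\cdot\zeta|/\jb\zeta)^{1/2}$. Lemma~\ref{L:comm} yields
\[
B\equiv B_0:=c_N\int_{\s^{N-1}}\chi_\theta(D)\,w_\theta\,\chi_\theta(D)\rd\theta-\frac12\sum_{j=1}^N(U_jZ_j+Z_jU_j).
\]
Here we used that all operators involved are norm continuous in $\theta$, so that integration preserves compactness.

The sum over $j$ is skew-adjoint. Since $f\in\cO$, we have
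\[
w_\theta\geq F(\|\nabla f\|_\infty)\inf\sigma(f)>0.
\]
Moreover, $\int_{\s^{N-1}}\chi_\theta(\zeta)^2\rd\theta$ is a positive multiple of $|\zeta|/\jb\zeta\geq1-\jb\zeta^{-1}$. So there is $\delta>0$ with
\[
\re(B_0u,u)_{L_2}\geq3\delta\big(\|u\|_2^2-\|J^{-1/2}u\|_2^2\big),\qquad u\in L_2.
\]
As $B-B_0$ is compact, the norm of $(B-B_0)\mathbf 1_{\{|D|>R\}}$ tends to zero as $R\to\infty$. Thus, for some $M>0$,
\[
\|(B-B_0)u\|_2\leq\delta\|u\|_2+M\|J^{-1/2}u\|_2.
\]
The last two estimates and Young's inequality give
\[
\re\big((zJ^{-1}+B)u,u\big)_{L_2}\geq\delta\|u\|_2^2\qquad\text{for $\re z\geq z_0:=3\delta+M^2/(4\delta)$}.
\]
By the Lax--Milgram lemma, $z-A=J^{1-s}(zJ^{-1}+B)J^s$ is then an isomorphism from $H^s$ onto $H^{s-1}$, and $\delta\|h\|_{H^s}\leq\|(z-A)h\|_{H^{s-1}}$. Writing $zh=(z-A)h+Ah$, we arrive at
\[
|z|\,\|h\|_{H^{s-1}}+\|h\|_{H^s}\leq C\|(z-A)h\|_{H^{s-1}},\qquad\re z\geq z_0,\quad h\in H^s.
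\]
Since $H^s$ is dense in $H^{s-1}$, this resolvent estimate is the standard criterion for the generation of a strongly continuous analytic semigroup \cite[Theorem I.1.2.2]{Am95}.
\end{proof}

\subsection*{Proof of Theorem~\ref{MT}}
We need the following part of the theory of fully nonlinear parabolic equations, see \cite[Theorem 8.1.1, Section 8.2, and Corollary 8.3.8]{L95}. Uniqueness is proved there in a weighted H\"older class, which contains the class in (a).

\begin{thm}[Lunardi]\label{T:L}
Let $E_1\hookrightarrow E_0$ be densely embedded Banach spaces, let $\mathcal U\subset E_1$ and $P\subset\R^m$ be open, and let $\Psi\in{\rm C}^\infty(\mathcal U\times P,E_0)$. Suppose that each $\p_f\Psi(f,\lambda)$, with domain $E_1$, generates a strongly continuous analytic semigroup on $E_0$. By a solution of
\begin{equation}\label{abstract}
\frac{{\rm d}f}{{\rm d}t}=\Psi(f,\lambda),\qquad f(0)=f_0,
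\end{equation}
on an interval $I$ we mean one in ${\rm C}(I,\mathcal U)\cap{\rm C}^1(I,E_0)$. For each $(f_0,\lambda)\in\mathcal U\times P$ there is a non-extendable solution $f(\cdot;f_0,\lambda)$ on an interval $[0,T^+(f_0,\lambda))$, with the following properties.
\begin{itemize}
\item[(a)] Every solution which is H\"older continuous from $[0,T]$ to $E_1$ is a restriction of $f(\cdot;f_0,\lambda)$.
\item[(b)] For fixed $\lambda$, the map $(t,f_0)\mapsto f(t;f_0,\lambda)$ is a semiflow on $\mathcal U$.
\item[(c)] For fixed $t>0$ and $f_0$, the set $\{\lambda:T^+(f_0,\lambda)>t\}$ is open, and $\lambda\mapsto f(t;f_0,\lambda)\in E_1$ is smooth on it.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{MT}]
By \eqref{smooth} and Theorem~\ref{T:GP}, Theorem~\ref{T:L} applies with $E_1=H^s$, $E_0=H^{s-1}$, $\mathcal U=\cO$, $P=(0,\infty)\times\R^N$, and
\[
\Psi(f,\lambda):=\lambda_1\Lambda\wt\Phi(f)+\lambda_2\cdot\nabla f.
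\]

\noindent{\bf Well-posedness.} For $\lambda=(1,0)$, problem \eqref{abstract} is \eqref{EE}, and we obtain a maximal solution and a semiflow. It remains to prove uniqueness without the H\"older condition in (a), which we do for every $\lambda$.

Fix $s'\in(\max\{s_c,s-1\},s)$. All results above hold with $s'$ in place of $s$, and the map $\wt\Phi$ for $s'$ extends the one for $s$, by the uniqueness in Proposition~\ref{P:1}~(ii). By the inequality
\[
\|h\|_{H^{s'}}\leq\|h\|_{H^{s-1}}^{s-s'}\|h\|_{H^s}^{1-s+s'},
\]
any solution in ${\rm C}([0,T],\cO)\cap{\rm C}^1([0,T],H^{s-1})$ is H\"older continuous with values in $H^{s'}$. Two such solutions with the same initial value therefore coincide, by (a) for the exponent $s'$. Together with the equivalence of \eqref{Muskat} and \eqref{EE}, this proves (i).
\medskip

\noindent{\bf Parabolic smoothing.} Let $f$ be the maximal solution of \eqref{EE}. It is clear from \eqref{defK} and \eqref{defPhi} that $\wt\Phi$ commutes with translations, and so $\cO$ is translation invariant. Hence, for $\lambda\in P$, the function
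\[
f_\lambda(t,x):=f(\lambda_1t,x+t\lambda_2),\qquad0\leq t<T^+/\lambda_1,
\]
is a solution of \eqref{abstract}. By uniqueness it equals $f(\cdot;f_0,\lambda)$ on this interval. Fix $t_0>0$. By (c), the map $\lambda\mapsto f_\lambda(t_0)\in H^s$ is smooth on $(0,T^+/t_0)\times\R^N$. Evaluation at $x=0$ is a bounded functional on $H^s$, so $\lambda\mapsto f(t_0\lambda_1,t_0\lambda_2)$ is smooth on the same set. This is (ii).
\end{proof}

\appendix

\section{Single layer potentials on unbounded graphs}\label{Sec:A}

Let $f\in H^s$ and $\sigma=\sigma_\infty+\beta\in X$. The kernel $G(z):=z/(|\s^N||z|^{N+1})$ is the gradient of the fundamental solution of the Laplacian in $\R^{N+1}$. For $(x,y)\in\Omega^\pm$ define
\begin{equation}\label{defW}
W(x,y):=\lim_{M\to\infty}\int_{|\xi|<M}G(\xi,y-f(x-\xi))\,\sigma(x-\xi)\rd\xi\mp\frac{\sigma_\infty}2e_{N+1}.
\end{equation}
We prove the jump relations and the decay of $W$ together, by the classical comparison with the tangent plane.

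\begin{prop}\label{P:A}\
\begin{itemize}
\item[(i)] In $\Omega^\pm$, the field $W$ is well defined, smooth, curl free, and divergence free. It has continuous extensions $W^\pm$ to $\ov{\Omega^\pm}$, which tend to zero at infinity.
\item[(ii)] On $\Gamma$ we have
\[
[W]=\frac{\sigma n}{|n|^2}-\sigma_\infty e_{N+1},\qquad n\cdot W^\pm=\pm\frac\beta2-\bK(f)[\sigma].
\]
\item[(iii)] For $|y|\geq2\|f\|_\infty+1$ and all $x\in\R^N$,
\[
|W_{N+1}(x,y)|\leq C|y|^{-1-N/2}+\int_{\R^N}e^{-|y||\eta|}|\wh\beta(\eta)|\rd\eta.
\]
\end{itemize}
\end{prop}
\begin{proof}
We use that $G$ is odd, $|G(z)|\leq C|z|^{-N}$, and $|\nabla G(z)|\leq C|z|^{-N-1}$. In particular, moving the center of the ball $\{|\xi|<M\}$ by a bounded amount changes the integrals below by $O(1/M)$.
\medskip

\noindent{\bf Step 1: Planes.} For $A\in\R^N$ and $\tau\neq0$,
\begin{equation}\label{plane}
\lim_{M\to\infty}\int_{|\xi|<M}G(\xi,\tau+A\cdot\xi)\rd\xi=\frac{\sgn\tau}2\,\frac{(-A,1)}{1+|A|^2}.
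\end{equation}
Indeed, the points $(\xi,\tau+A\cdot\xi)$ fill a hyperplane with unit normal $(-A,1)/\jb A$ and surface element $\jb A\rd\xi$. On it, the normal component of $G$ is $(\sgn\tau)/2$ times a Poisson kernel, which has mass one. The tangential component is odd about the point closest to the origin, so it contributes nothing in the limit.
\medskip

\noindent{\bf Step 2: Bounded distance from $\Gamma$.} Let $|\tau|\leq\tau_0$, and set
\begin{align*}
H_1&:=G(\xi,\tau+f(x)-f(x-\xi))\,\sigma(x-\xi),\\
H_2&:=G(\xi,\tau+\xi\cdot\nabla f(x))\,\sigma(x).
\end{align*}
For $|\xi|\geq1$, these functions differ from $\sigma_\infty G(\xi,0)$ and $\sigma(x)G(\xi,\xi\cdot\nabla f(x))$, respectively, by at most
\[
C(\tau_0)\big(|\xi|^{-N-1}+|\beta(x-\xi)||\xi|^{-N}\big).
\]
The two comparison functions are odd in $\xi$, and $\beta\in L_2$. So the integrals of $H_1$ and $H_2$ over $\{M<|\xi|<M'\}$ tend to zero as $M\to\infty$, uniformly in $M'$, $x$, and $\tau$. In particular, the limit \eqref{defW} exists locally uniformly. If the ball in \eqref{defW} is replaced by $\{|x-\xi|<M\}$, the limit is unchanged and each truncated integral is the gradient of a harmonic function in $\Omega^\pm$. Hence $W$ is smooth, curl free, and divergence free there.

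For all $\xi\neq0$ and all $\tau$,
\[
|H_1-H_2|\leq C\frac{|f(x)-f(x-\xi)-\xi\cdot\nabla f(x)|}{|\xi|^{N+1}}+C\frac{|\sigma(x-\xi)-\sigma(x)|}{|\xi|^N}.
\]
The right side is at most $C|\xi|^{\alpha-N}$, where $\alpha\in(0,1)$ is a H\"older exponent of $\nabla f$ and $\sigma$. It also tends to zero as $|x|\to\infty$, for each fixed $\xi$. By dominated convergence and the uniform smallness of the tails, the function
\[
I(x,\tau):=\lim_{M\to\infty}\int_{|\xi|<M}(H_1-H_2)\rd\xi
\]
is continuous on $\R^{N+1}$ and tends to zero as $|x|\to\infty$, uniformly for $|\tau|\leq\tau_0$. By \eqref{plane},
\[
W(x,f(x)+\tau)=\pm\frac12\Big(\frac{\sigma n}{|n|^2}(x)-\sigma_\infty e_{N+1}\Big)+I(x,\tau),\qquad\pm\tau>0.
\]
This gives the continuous extensions, the formula for $[W]$, and the decay of $W$ as $|x|\to\infty$ with $y$ bounded. At $\tau=0$ we have $n(x)\cdot H_2=0$, so $n\cdot I(\cdot,0)=-\bK(f)[\sigma]$ by \eqref{defK}. This completes the proof of (ii).
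\medskip

\noindent{\bf Step 3: Large distance from $\Gamma$.} For $|y|\geq2\|f\|_\infty+1$ we have
\[
|G(\xi,y-f(x-\xi))-G(\xi,y)|\leq C|f(x-\xi)|\,|(\xi,y)|^{-N-1}.
\]
Since $f\in L_2$ and $\sigma$ is bounded, the Cauchy--Schwarz inequality and \eqref{plane} with $A=0$ give
\[
W(x,y)=\int_{\R^N}G(\xi,y)\beta(x-\xi)\rd\xi+O(|y|^{-1-N/2}),
\]
uniformly in $x$. The integral is $O(|y|^{-N/2})$ because $\beta\in L_2$, and (i) follows. Its last component is $(\sgn y)/2$ times the Poisson integral $e^{-|y||D|}\beta$, which proves (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM22} H.~Abels and B.-V.~Matioc, \emph{Well-posedness of the Muskat problem in subcritical $L_p$-Sobolev spaces}, European J. Appl. Math. 33 (2022), 224--266.

\bibitem{AMW26} H.~Abels, B.-V.~Matioc, and Ch.~Walker, \emph{Well-posedness of the gravity-driven Muskat problem in the critical Besov space $B^{1+1/p}_{p,1}(\R)$}, arXiv:2612.15014 (2026).

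\bibitem{Am95} H.~Amann, \emph{Linear and Quasilinear Parabolic Problems, Vol.~I}, Birkh\"auser, 1995.

\bibitem{An90} S.~B.~Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.

\bibitem{CZ56} A.~P.~Calder\'on and A.~Zygmund, \emph{On singular integrals}, Amer. J. Math. 78 (1956), 289--309.

\bibitem{Ca20} S.~Cameron, \emph{Global wellposedness for the 3D Muskat problem with medium size slope}, arXiv:2002.00508 (2020).

\bibitem{CCGRS16} P.~Constantin, D.~C\'ordoba, F.~Gancedo, L.~Rodr\'iguez-Piazza, and R.~M.~Strain, \emph{On the Muskat problem: global in time results in 2D and 3D}, Amer. J. Math. 138 (2016), 1455--1494.

\bibitem{Co75} H.~O.~Cordes, \emph{On compactness of commutators of multiplications and convolutions, and boundedness of pseudodifferential operators}, J. Funct. Anal. 18 (1975), 115--131.

\bibitem{CCG11} A.~C\'ordoba, D.~C\'ordoba, and F.~Gancedo, \emph{Interface evolution: the Hele-Shaw and Muskat problems}, Ann. of Math. 173 (2011), 477--542.

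\bibitem{CCG13} A.~C\'ordoba, D.~C\'ordoba, and F.~Gancedo, \emph{Porous media: the Muskat problem in three dimensions}, Anal. PDE 6 (2013), 447--497.

\bibitem{EFV92} L.~Escauriaza, E.~B.~Fabes, and G.~Verchota, \emph{On a regularity theorem for weak solutions to transmission problems with internal Lipschitz boundaries}, Proc. Amer. Math. Soc. 115 (1992), 1069--1076.

\bibitem{FJR78} E.~B.~Fabes, M.~Jodeit, and N.~M.~Rivi\`ere, \emph{Potential techniques for boundary value problems on $C^1$-domains}, Acta Math. 141 (1978), 165--186.

\bibitem{GGPS19} F.~Gancedo, E.~Garc\'ia-Ju\'arez, N.~Patel, and R.~M.~Strain, \emph{On the Muskat problem with viscosity jump: global in time results}, Adv. Math. 345 (2019), 552--597.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{L95} A.~Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.

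\bibitem{M18} B.-V.~Matioc, \emph{Viscous displacement in porous media: the Muskat problem in 2D}, Trans. Amer. Math. Soc. 370 (2018), 7511--7556.

\bibitem{MP26} B.-V.~Matioc and G.~Prokert, \emph{The $N$-dimensional gravity driven Muskat problem}, arXiv:2602.09786 (2026).

\bibitem{NP20} H.~Q.~Nguyen and B.~Pausader, \emph{A paradifferential approach for well-posedness of the Muskat problem}, Arch. Ration. Mech. Anal. 237 (2020), 35--100.

\bibitem{Ru} W.~Rudin, \emph{Functional Analysis}, 2nd ed., McGraw-Hill, 1991.

\end{thebibliography}

\end{document}
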